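\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}

\title{Rigidity of the Square Function among Planar Functions over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent\textbf{Abstract.} Let $p\ge5$ be a prime. We determine all planar functions on $\mathbb F_{p^n}$ of the form $\ell(x^2)+g(x)$, where $\ell$ is a linearized polynomial and $g$ is an arbitrary function with values in a subspace of dimension at most $n/36$: every one of them is equivalent to $x^2$. No bound on the degree of $g$ is assumed, so the Dembowski--Ostrom conjecture holds for this class in every characteristic $p\ge5$. The linear range is optimal up to the constant, which cannot be raised to $1/4$. For $p\ge7$, such a function is quadratic as soon as the dimension is at most $n/7$. We also prove, in every odd characteristic, that the directions of a non-scalar linearized polynomial meet every affine subspace of codimension at most $n/36$. This gives similar rigidity theorems for semifields and spreads.

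\section{Introduction}

Let $F=\mathbb F_{p^n}$ with $p$ an odd prime. A function $f:F\to F$ is planar if $x\mapsto f(x+a)-f(x)$ is bijective for all $a\in F^*$. Dembowski and Ostrom (\cite{DO}) used these functions to build projective planes, and they also yield relative difference sets, codes and mutually unbiased bases (see \cite{Pott}). The quadratic ones correspond to commutative presemifields. The classical examples are:
\begin{itemize}
\item $x^2$, which gives the Desarguesian plane;
\item $x^{p^k+1}$ with $n/\gcd(k,n)$ odd (\cite{DO});
\item $(x^2+\nu y^{2\sigma},2xy)$ on $\mathbb F_q\times\mathbb F_q$, with $\nu$ a non-square and $\sigma$ an automorphism (\cite{Dickson});
\item $x^{(3^k+1)/2}$ with $p=3$ and $\gcd(k,2n)=1$ (\cite{CM}).
\end{itemize}
Recent quadratic families can be found in \cite{GK1,GK2}. The Dembowski--Ostrom conjecture predicts that every planar function is quadratic when $p\ge5$. It has been proved for prime fields (\cite{Gluck,Hiramine,RS}), while most later work concerns monomials (see, e.g., \cite{BB,Zieve}).

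A natural way to look for new examples, and for counterexamples, is \emph{switching}: one adds to a known function a second function with values in a small subspace. For almost perfect nonlinear functions this works well. It produces $x^3+\Tr(x^9)$ in every dimension (\cite{BCL}) and a non-quadratic example in dimension six (\cite{EP}). Pott and Zhou (\cite{PZ}) carried the method over to planar functions.

Two earlier results are closest to ours. Chen and Mesnager (\cite{ChenM}) studied the functions $\Tr_{q^k/q}(ax^{q+1})+\ell(x^2)$ on $\mathbb F_{q^k}$, with $a\ne0$ and $\ell$ linearized. They found planar ones for $k=2,3$, and showed that there are none for $k>4$ if $k$ is odd or $a$ is a $\frac{q+1}2$-th power. Hou, \"Ozbudak and Zhou (\cite{HOZ}) studied switchings of the field multiplication by one $\mathbb F_q$-bilinear form. They proved that these are trivial when $q=p$ and $n>\frac12(p-1)(p^2-p+4)$. In both cases the added term is a single form of degree two. We allow an arbitrary function with values in an arbitrary subspace of dimension proportional to $n$.

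\begin{theorem}\label{main}
Let $Z$ be an $\mathbb F_p$-subspace of $F$ of dimension $j\ge1$, let $g:F\to Z$ be any function, and let $\ell$ be a linearized polynomial over $F$. Put $f(x)=\ell(x^2)+g(x)$.
\begin{enumerate}
\item If $p\ge7$, $j\le n/7$ and $f$ is planar, then $f$ is quadratic.
\item If $p\ge5$ and $j\le n/36$, then $f$ is planar if and only if $f(x)=\ell_0(x^2)+\ell_1(x)+c$ with $c\in F$ and linearized polynomials $\ell_0,\ell_1$, where $\ell_0$ permutes $F$. The same holds for $p=3$ if $g$ has algebraic degree at most $3$.
\end{enumerate}
\end{theorem}

The second statement fails for $j=n/4$ (Example \ref{dickson}). Its proof uses the following theorem on directions.

\begin{theorem}\label{directions}
Let $p$ be odd and let $W$ be an $\mathbb F_p$-subspace of $F$ of codimension $j$, where $1\le j\le n/36$. If an additive map $L:F\to F$ is not of the form $x\mapsto cx$, then every coset of $W$ contains $L(x)/x$ for some $x\in F^*$.
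\end{theorem}

Both proofs depend on finding monomials with small exponents in the indicator polynomial of a subspace. Section \ref{products} provides such monomials by a homological argument. In Section \ref{components} we combine them with the divisibility of Walsh coefficients to bound the degree of $g$, and with the Weil bound to prove Theorem \ref{directions}. Theorem \ref{main} and its consequences follow in Section \ref{nonexistence}.

We fix some notation. Let $K$ be an algebraic closure of $F$, let $\Tr$ be the trace from $F$ to $\mathbb F_p$, and put $h=(p-1)/2$. Orthogonal complements in $F$ refer to the form $\Tr(xy)$. We write $x_i=x^{p^i}$, with indices modulo $n$. Every function $F\to K$ is a unique polynomial in $x_0,\dots,x_{n-1}$ with all exponents less than $p$. The total degree of that polynomial is the algebraic degree, and the function is quadratic if this degree is at most $2$. For an exponent vector $\alpha$, let $|\alpha|$ be the sum of its entries.

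\section{Products of Linear Forms}\label{products}

Let $U$ be a vector space over $K$ with basis $u_1,\dots,u_j$, and let $v_1,\dots,v_m$ be linear functionals on $U$. For a subspace $U'$, let $\supp U'$ be the set of indices $i$ such that $v_i$ does not vanish on $U'$. If the list $v_1,\dots,v_m$ contains $\kappa$ disjoint bases of $U^*$, then
\begin{equation}\label{hall}
|\supp U'|\ge\kappa\dim U'\quad\text{for all }U'\subseteq U.
\end{equation}
We study the monomials of
\[\theta(w_1,\dots,w_m)=\prod_{a=1}^j\Bigl(\sum_{i=1}^mv_i(u_a)w_i\Bigr)^{p-1}.\]
Questions of this kind arise in the additive basis problem (\cite{ALM}). For $p=3$, Lemma \ref{four} below is essentially Yu's theorem on four bases (\cite{Yu}). We need a version for all $p$ as well as a bilinear variant, and we give full proofs without claiming priority for these tools. The complex below is the standard one for cohomology over a complete intersection (\cite{Eisenbud}), and the use of its support follows the theory of support varieties (\cite{AB}).

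\subsection{Weights of Modules}

By a \emph{module} we mean a vector space $M$ over $K$, graded by nonnegative real numbers and finite-dimensional in each bounded range of degrees, on which $U$ acts linearly by commuting operators of degree $1$ with $u^p=0$. Put
\[C(M)=M\otimes\Lambda(\varepsilon_1,\dots,\varepsilon_j)\otimes K[\xi_1,\dots,\xi_j],\qquad d=\sum_{a=1}^j\bigl(u_a\varepsilon_a+\xi_au_a^{p-1}\iota_a\bigr),\]
where $\Lambda$ is the exterior algebra and $\iota_a$ is the contraction dual to $\varepsilon_a$. Then $d^2=\sum_a\xi_au_a^p=0$.

We use two gradings on $C(M)$. The \emph{weight} is the degree on $M$, is $p/2-1$ on $\varepsilon_a$, and is $0$ on $\xi_a$. The \emph{order} is $0$ on $M$, is $1$ on $\varepsilon_a$, and is $2$ on $\xi_a$. Thus $d$ raises the weight by $p/2$ and the order by $1$, and each weight component is a free $K[\xi]$-module of finite rank. Let $\wt(M)$ be the least weight in which $C(M)$ has nonzero cohomology, or $\infty$ if there is none.

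\begin{lemma}\label{basic}
\begin{enumerate}
\item A change of basis of $U$ does not change the bigraded complex $C(M)$ up to isomorphism, provided that the $\xi_a$ are transformed linearly so as to preserve $\sum_a\xi_au_a^p$.
\item If $0\to M'\to M\to M''\to0$ is exact, then
\[\wt(M)\ge\min\{\wt(M'),\wt(M'')\},\qquad\wt(M'')\ge\min\{\wt(M),\wt(M')-p/2\}.\]
\item If $\wt(M)\ge j(p-1)$, then $(u_1\cdots u_j)^{p-1}$ kills no nonzero element of degree $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u_a'$ be another basis, and choose $\varepsilon_a'$ with $\sum u_a'\varepsilon_a'=\sum u_a\varepsilon_a$. Then $d=\sum_a(u_a'\varepsilon_a'+\varphi_a\iota_a')$, where $\sum u_a'\varphi_a=\sum\xi_a'(u_a')^p$ in $\Sym(U)[\xi]$. Since the Koszul complex is exact,
\[\varphi_a-\xi_a'(u_a')^{p-1}=\sum_bq_{ab}u_b'\]
for an alternating matrix $(q_{ab})$ whose entries are linear in $\xi$ and of degree $p-2$ in $U$. Conjugation by $1+q_{ab}\iota_a'\iota_b'$ preserves both gradings and adds $q_{ab}(u_b'\iota_a'-u_a'\iota_b')$ to the differential. Doing this for all $a<b$ turns the differential of the new basis into $d$.

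The second statement follows from the long exact sequence. For the third, let $z\ne0$ have degree $0$ and take $\gamma$ with $u^\gamma z\ne0$ and $|\gamma|$ maximal. Then $u^\gamma z$ is a cocycle of order $0$, so it is not a coboundary. Hence $|\gamma|\ge j(p-1)$, and every entry of $\gamma$ is $p-1$.
\end{proof}

A \emph{block} of size $a\le p$ is a shift of the graded module $K[t]/(t^a)$, where $t$ has degree $1$. Its \emph{centre} is the mean of its lowest and highest degrees.

\begin{lemma}\label{blocks}
Let $t$ act on a tensor product of blocks as $\sum_i\lambda_it_i$ with all $\lambda_i\ne0$, and decompose the product into blocks. Then the centre of every summand of size less than $p$ is the sum of the centres of the factors.
\end{lemma}
\begin{proof}
Rescaling the $t_i$, we may take $\lambda_i=1$. Let $J_a$ be the block of size $a$ and centre $0$. On $K[s,t]/(s^a,t^2)$ the operator $s+t$ has a cokernel of dimension at most $2$, and $(s+t)^a=as^{a-1}t$. Hence $J_a\otimes J_2\cong J_{a+1}\oplus J_{a-1}$ for $a<p$, while $J_p\otimes J_2$ consists of two blocks of size $p$. By induction the statement holds for tensor powers of $J_2$, and $J_a$ is a direct summand of $J_2^{\otimes(a-1)}$. The general case follows.
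\end{proof}

\begin{proposition}\label{weight}
Let $M=E_1\otimes\dots\otimes E_m$ be a module on which $u\in U$ acts as $\sum_iv_i(u)t_i$. Suppose that each $E_i$ is a nonnegatively graded direct sum of blocks for $t_i$, all with centre at least $\gamma$. Then
\[\wt(M)\ge\min_{U'\subseteq U}\bigl\{(p-1)(j-\dim U')+\gamma\,|\supp U'|\bigr\}.\]
\end{proposition}
\begin{proof}
We use induction on $j$, the case $j=0$ being clear. Suppose that $\mu=\wt(M)$ is finite, and let $H$ be the cohomology of $C(M)$ in weight $\mu$. It is a nonzero finitely generated $K[\xi]$-module, graded by order.

Assume first that $H$ is supported only at the origin. Then it has a nonzero homogeneous element killed by all the $\xi_a$. Put $C_r=C(M)/(\xi_1,\dots,\xi_r)$ and $\mu_r=\mu-rp/2$, and consider
\[0\longrightarrow C_{r-1}\xrightarrow{\ \xi_r\ }C_{r-1}\longrightarrow C_r\longrightarrow0.\]
By induction on $r$, the complex $C_r$ has no cohomology in weights below $\mu_r$. The connecting map identifies its cohomology in weight $\mu_r$ with the kernel of $\xi_r$ on the cohomology of $C_{r-1}$ in weight $\mu_{r-1}$. This map is $K[\xi]$-linear and lowers the order by $1$. Therefore $C_j=M\otimes\Lambda$ has a nonzero class of weight $\mu_j$ and order at least $j$. Such a class lies in $M\otimes\varepsilon_1\cdots\varepsilon_j$, so $\mu_j\ge j(p/2-1)$. This says that $\mu\ge j(p-1)$, which is the term for $U'=0$.

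Otherwise the support of $H$ contains a point $(c_1^p,\dots,c_j^p)\ne0$. Take a new basis whose first vector is $\sum_ac_au_a$. By Lemma \ref{basic}, we may then assume that the point is $(1,0,\dots,0)$. Now $H/(\xi_1-1)H$ embeds in the cohomology of $C(M)/(\xi_1-1)$, and its completion at the origin is nonzero. As completion is exact, the complex
\[\widehat C=M\otimes\Lambda\otimes K[[\xi_2,\dots,\xi_j]]\qquad(\xi_1=1)\]
has nonzero cohomology in weight $\mu$. Write its differential as $d_1+d_2$, where $d_1=u_1\varepsilon_1+u_1^{p-1}\iota_1$. Let $N$ be the cohomology of $d_1$ on $M\otimes\Lambda(\varepsilon_1)$. Graded by weight, it is a module over $U_2=\langle u_2,\dots,u_j\rangle$.

We claim that $\mu\ge\wt(N)$. Grade $\widehat C$ by the order in the variables with index at least $2$, so that $d_1$ preserves this grading and $d_2$ raises it by $1$. The lowest term of a cocycle of weight $\mu$ defines a cocycle of $C(N)$. If $\mu<\wt(N)$, then a lowest term of order $r$ can be removed by subtracting the coboundary of an element with terms of orders $r-1$ and $r$. These corrections converge in $\widehat C$, so every cocycle of weight $\mu$ would be a coboundary. This proves the claim.

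Write $M=M'\otimes M''$, where $M'$ is the product of the $E_i$ with $v_i(u_1)\ne0$, and let $s$ be the number of these indices. Then $N=N'\otimes M''$, where $N'$ is the cohomology of $d_1$ on $M'\otimes\Lambda(\varepsilon_1)$. A block of $M'$ of size $p$ contributes nothing to $N'$. A block of size $a<p$ and centre $c$ contributes two classes, of weights
\[c+\frac{a-1}2\quad\text{and}\quad c-\frac{a-1}2+\frac p2-1.\]
Both are at least $c$, and $c\ge\gamma s$ by Lemma \ref{blocks}. Filter $N'$ by weight. The successive quotients have trivial action of $U_2$, and only finitely many of them affect a given weight of $C(N)$. Lemma \ref{basic} gives
\[\mu\ge\wt(N)\ge\gamma s+\wt(M''),\]
where $M''$ is viewed as a module over $U_2$. Apply the inductive hypothesis to $M''$. If its minimum is attained at $U''\subseteq U_2$, then the resulting bound is the term for $U'=\langle u_1\rangle\oplus U''$.
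\end{proof}

\subsection{Monomials with Small Exponents}

\begin{lemma}\label{four}
If $v_1,\dots,v_m$ contain four disjoint bases of $U^*$, then $\theta$ has a monomial with all exponents at most $h$.
\end{lemma}
\begin{proof}
Take $E_i=K[w_i]/(w_i^{h+1})$, which has centre $h/2$. By \eqref{hall} and Proposition \ref{weight}, the tensor product has weight at least $j(p-1)$. Lemma \ref{basic} shows that $\theta\cdot1\ne0$ in it.
\end{proof}

\begin{lemma}\label{sixteen}
Suppose that $v_1,\dots,v_m$ contain sixteen disjoint bases of $U^*$. Let $\rho_1,\dots,\rho_m$ be linearly independent linear forms in variables $X_k$, and put $b=\lfloor p/3\rfloor$. Then $\theta(Y_1\rho_1,\dots,Y_m\rho_m)$ has a monomial $X^\alpha Y^\beta$ with all $\alpha_k\le p-1-b$ and all $\beta_i\le b$.
\end{lemma}
\begin{proof}
Give each $X_k$ degree $3/4$ and each $Y_i$ degree $1/4$. Let $u$ act on $M=K[X,Y]/(Y_1^{b+1},\dots,Y_m^{b+1})$ as $\sum_iv_i(u)Y_i\rho_i$. Completing the $\rho_i$ to a system of coordinates, we see that $M$ is a direct sum of upward shifts of the tensor product of the modules
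\[E_i=K[\rho_i,Y_i]/(Y_i^{b+1}),\qquad t_i=Y_i\rho_i.\]
The blocks of $E_i$ are generated by the $\rho_i^e$ with $e\ge0$ and the $Y_i^e$ with $1\le e\le b$. Their centres are $3e/4+b/2$ and $e/4+(b-e)/2$ respectively, all at least $b/4$. Since $4b\ge p-1$ for every odd prime $p$, Proposition \ref{weight} and \eqref{hall} give $\wt(M)\ge j(p-1)$.

The elements $X_k^{p-b}$ form a regular sequence on $M$, and each has degree $3(p-b)/4\ge p/2$. By the second part of Lemma \ref{basic}, dividing by them one at a time does not lower the weight. The third part then shows that $\theta(Y_1\rho_1,\dots,Y_m\rho_m)$ is nonzero in the final quotient.
\end{proof}

\section{Functions Compatible with a Large Subspace}\label{components}

Throughout this section, $W$ is an $\mathbb F_p$-subspace of $F$ of codimension $j\ge1$, and $z_1,\dots,z_j$ is a basis of $W^\perp$. We apply Section \ref{products} with $v_i(u_a)=z_a^{p^i}$, so that
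\[\theta(w_0,\dots,w_{n-1})=\prod_{a=1}^j\Bigl(\sum_{i=0}^{n-1}z_a^{p^i}w_i\Bigr)^{p-1}.\]
Any $j$ consecutive functionals $v_i$ form a basis of $U^*$, because the Moore determinant of $z_1,\dots,z_j$ is nonzero.

\subsection{A Bound on the Algebraic Degree}

Let $\zeta=e^{2\pi\sqrt{-1}/p}$, and let $v$ be the valuation of $\mathbb Z[\zeta]$ with $v(\zeta-1)=1$, so that $v(p)=p-1$. A function $g:F\to\mathbb F_p$ is bent if $\sum_x\zeta^{g(x)+\Tr(ax)}$ has absolute value $p^{n/2}$ for every $a\in F$. Such a sum and its conjugates have valuation $nh$, since complex conjugation preserves $v$. The next lemma is a form of the divisibility argument behind the degree bound of Beierle and Beyne (\cite{BB}).

\begin{lemma}\label{divisible}
Let $y_1,\dots,y_r:F\to\mathbb F_p$ be functions, and suppose that $\sum_x\zeta^{b_1y_1(x)+\dots+b_ry_r(x)}$ has valuation at least $D$ for all $b\in\mathbb F_p^r$. Then $\sum_xP(y_1(x),\dots,y_r(x))=0$ for every polynomial $P$ over $K$ of degree less than $D$.
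\end{lemma}
\begin{proof}
Represent the values by $0,\dots,p-1$. The exponential sum equals
\[\sum_{\alpha\in\{0,\dots,p-1\}^r}c_\alpha\prod_i(\zeta^{b_i}-1)^{\alpha_i},\qquad c_\alpha=\sum_x\prod_i\binom{y_i(x)}{\alpha_i}.\]
Let $\mu$ be the minimum of $v(c_\alpha)+|\alpha|$. Divide by $(\zeta-1)^\mu$ and reduce modulo $\zeta-1$. The result is a nonzero polynomial in $b$ with all exponents less than $p$, so it is nonzero at some $b\in\mathbb F_p^r$. Hence $\mu\ge D$, and $p$ divides $c_\alpha$ whenever $|\alpha|<D$. The corresponding products of binomial coefficients span the polynomial functions of degree less than $D$.
\end{proof}

\begin{proposition}\label{degree}
Let $p\ge5$ and $j\le n/7$. Let $g:F\to\mathbb F_p$ be such that $g(x)+\Tr(wx^2)$ is bent for every $w\in W$. Then $g$ has algebraic degree at most $3$, and at most $2$ if $p\ge7$.
\end{proposition}
\begin{proof}
Let $e\ge1$ be the algebraic degree of $g$, and let $G$ be its part of degree $e$, viewed in
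\[R=K[x_0,\dots,x_{n-1}]/(x_0^p,\dots,x_{n-1}^p).\]
Put $s_i=x_i^2$. Say that a monomial \emph{contains $r$ squares} if it is divisible by a monomial of degree $r$ in the $s_i$. We claim that
\begin{equation}\label{squares}
\text{for $l=1,2$, no monomial of $G^l\in R$ contains $l+1$ squares.}
\end{equation}

Let $\mathcal Q$ be the $K$-span of the forms $\Tr(wx^2)=\sum_iw^{p^i}s_i$ with $w\in W$, and let $\mathcal Q^t$ be the span of the products of $t$ such forms. Every sum
\[\sum_x\zeta^{\lambda g(x)+\Tr(wx^2+ax)}\qquad(\lambda\in\mathbb F_p,\ w\in W,\ a\in F)\]
has valuation at least $nh$. Indeed, it is a conjugate of a Walsh coefficient of a bent function unless $\lambda=w=0$, in which case it is $0$ or $p^n$. By Lemma \ref{divisible},
\[\sum_xg^lQx^\alpha=0\quad\text{whenever }Q\in\mathcal Q^t\text{ and }l+t+|\alpha|<nh.\]
If $le+2t+|\alpha|=2nh$, then this sum is the negative of the coefficient of $(x_0\cdots x_{n-1})^{p-1}$ in $G^lQx^\alpha$, because the substitution of $x_{i+1}$ for $x_i^p$ lowers the degree. Letting $\alpha$ vary, we obtain
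\begin{equation}\label{killed}
G^l\mathcal Q^t=0\ \text{ in $R$ for all $t\ge0$ with }t\ge nh-le+l+1.
\end{equation}

Suppose that $G^l$ has a monomial $x^A$ divisible by $s^B$, where $|B|=l+1$. Then $G^l\ne0$, so $nh-le+l+1>0$ by \eqref{killed}. The partial derivatives $\partial/\partial x_i$ are derivations of $R$, and by the Leibniz rule $H\mathcal Q^t=0$ implies $(\partial H/\partial x_i)\mathcal Q^{t+1}=0$. Apply the derivative with multi-index $A-2B$ to $G^l$. We get a form $H$ of degree $2l+2$, in which $s^B$ has nonzero coefficient, such that
\begin{equation}\label{killed2}
H\mathcal Q^{nh-l-1}=0.
\end{equation}

The support of $B$ has at most three elements. Among seven disjoint intervals of $j$ indices, four therefore avoid it. By Lemma \ref{four}, the polynomial $\theta$ has a monomial $w^\beta$ with all $\beta_i\le h$ and with support disjoint from that of $B$. Put
\[\gamma=(h,\dots,h)-B+\beta,\qquad Q=\theta\Bigl(\frac\partial{\partial s_0},\dots,\frac\partial{\partial s_{n-1}}\Bigr)s^\gamma,\]
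where the derivatives are taken in the polynomial ring $K[s]$. The entries of $\gamma$ lie between $0$ and $p-1$, and $Q$ has degree $nh-l-1$ in $s$.

The space $\mathcal Q$ has dimension $n-j$ and is killed by the $j$ independent operators $\sum_iz_a^{p^i}\partial/\partial s_i$. We can thus complete a basis of $\mathcal Q$ by linear forms $y_1,\dots,y_j$ in $s$ so that these operators become $\partial/\partial y_a$. Then $Q$ is a polynomial in $\mathcal Q$ and the $y_a^p$. As $y_a^p=0$ in $R$, the image of $Q$ in $R$ belongs to $\mathcal Q^{nh-l-1}$.

Consider the coefficient of $(s_0\cdots s_{n-1})^h$ in $HQ$. A contribution comes from a monomial $s^{B'}$ of $H$ and a monomial $w^{\beta'}$ of $\theta$ with $\beta'=\beta+B'-B$. Since $\beta$ vanishes on the support of $B$, we have $B'\ge B$, and hence $B'=B$ and $\beta'=\beta$. This single contribution is nonzero because all $\gamma_i<p$. It contradicts \eqref{killed2}, and \eqref{squares} is proved.

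By \eqref{squares} with $l=1$, all exponents in $G$ are at most $3$. Assume that $p\ge7$, or that $p=5$ and no exponent equals $3$. Then the square of the lexicographically leading monomial of $G$ is nonzero in $R$ and occurs in $G^2$. It contains $e$ squares, so $e\le2$.

Finally, let $p=5$ and suppose that some exponent equals $3$. Since $g^p=g$, the set of monomials of $G$ is invariant under the cyclic shift of the indices. For every $i$ we can therefore write
\[G=x_i^3G_3+x_i^2G_2+x_iG_1+G_0,\qquad G_3\ne0,\]
where the $G_r$ do not involve $x_i$. By \eqref{squares}, all exponents in $G_3$ and $G_2$ are at most $1$. The same holds for $2G_3G_1+G_2^2$, the coefficient of $x_i^4$ in $G^2$. No exponent in these products exceeds $4$, so they may be computed in the polynomial ring. If $G_1$ had degree $3$ in some $x_k$, then $G_3G_1$ would have degree at least $3$ in $x_k$, which $G_2^2$ cannot cancel. Hence a monomial of $G$ divisible by $x_k^3$ involves no other variable, and $e=3$.
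\end{proof}

\subsection{Directions of Linearized Polynomials}

We use the Weil bound in the following form (see \cite{MM}). Let $r\in F(t)$ have degree $D$ and a pole of order prime to $p$. Then
\begin{equation}\label{weil}
\Bigl|\sum_t\zeta^{\Tr(r(t))}\Bigr|\le(2D-2)p^{n/2}+1,
\end{equation}
where $t$ runs over the elements of $F$ that are not poles of $r$.

\begin{proof}[Proof of Theorem \ref{directions}]
Since $L$ may be replaced by $L(x)-cx$, it suffices to treat the coset $W$ itself. Write $L(x)^{p^i}=\rho_i(x_0,\dots,x_{n-1})$ with a linear form $\rho_i$, and put $m=16j$. We distinguish two cases.

\smallskip
\noindent\emph{Case 1: the forms $\rho_0,\dots,\rho_{m-1}$ are linearly independent modulo $x_0,\dots,x_m$.}
Consider the polynomial
\[\Phi(X,Y)=\prod_{a=1}^j\Bigl(1-\Bigl(\sum_{i=0}^{n-1}z_a^{p^i}Y_i\rho_i(X)\Bigr)^{p-1}\Bigr).\]
On substituting $X_i=x^{p^i}$ and $Y_i=x^{-p^i}$, it becomes the indicator function of $\{x\in F^*:L(x)/x\in W\}$. We must show that this function is not zero.

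Put $t=j(p-1)$, $b=\lfloor p/3\rfloor$ and $b'=p-1-b$. Every monomial $X^{\alpha'}Y^{\beta'}$ of $\Phi$ has $|\alpha'|=|\beta'|\le t$, and the part with $|\alpha'|=t$ is $\pm\theta(Y_0\rho_0,\dots,Y_{n-1}\rho_{n-1})$. Set $X_0=\dots=X_m=0$ and $Y_i=0$ for $i\ge m$, and apply Lemma \ref{sixteen}. It gives a monomial $X^\alpha Y^\beta$ of $\Phi$ with $|\alpha|=|\beta|=t$, where $\beta$ is supported on $\{0,\dots,m-1\}$ with entries at most $b$, and $\alpha$ is supported on $\{m+1,\dots,n-1\}$ with entries at most $b'$. By the independence of characters, it is enough to prove that no other monomial of $\Phi$ induces the same character of $F^*$.

Suppose that $X^{\alpha'}Y^{\beta'}$ induces that character. The relations among the $p^i$ modulo $p^n-1$ are generated by $p\cdot p^i=p^{i+1}$, so there are integers $c_i$, indexed modulo $n$, with
\[\alpha_i'-\beta_i'=\alpha_i-\beta_i+pc_i-c_{i-1}.\]
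Summing over $i$ gives $\sum c_i=0$. Assume that $c\ne0$, and let $S$ be the sum of the positive $c_i$. There are at most $S$ positive entries and at most $S$ negative entries. For the set
\[I=\{i:c_i>0\}\cup\{i:c_i=0,\ \alpha_i>0\}\]
we have
\[\sum_{i\in I}\alpha_i\ge t-b'S,\qquad\sum_{i\in I}c_i=S,\qquad\sum_{i\in I}\beta_i\le bS,\qquad\sum_{i\in I}c_{i-1}\le S.\]
Choose $k$ with $c_k>0$ and $c_{k+1}\le0$. If $\beta_k=0$, the third relation is strict. If $\beta_k>0$, then $\alpha_{k+1}=0$, so $k+1\notin I$ and the fourth relation is strict. In both cases
\[t\ge\sum_{i\in I}(\alpha_i'-\beta_i')>t+(p-b'-b-1)S=t,\]
which is impossible. Thus $\alpha'-\beta'=\alpha-\beta$. As $\alpha$ and $\beta$ have disjoint supports and $|\alpha'|\le|\alpha|$, it follows that $\alpha'=\alpha$ and $\beta'=\beta$.

\smallskip
\noindent\emph{Case 2: those forms are linearly dependent.}
Then $P(L(x))=\widetilde P(x)$ on $F$ for linearized polynomials $P\ne0$ and $\widetilde P$ over $F$ of degree at most $p^m$. The graph $\Gamma$ of $L$ lies on the plane curve $P(y)=\widetilde P(x)$. With its reduced structure, this curve is an algebraic subgroup of the additive group of the plane. Since $F$ is perfect, its identity component is isomorphic over $F$ to the additive group of the line. It is therefore parametrized by $(P_1(t),P_2(t))$, where $P_1,P_2$ are linearized polynomials over $F$ with no common nonzero root in $K$, and at least one of them is separable. Moreover $P_1\ne0$, because $P\ne0$.

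Let $p^\delta$ be the larger of the degrees of $P_1$ and $P_2$. Every component of the curve has degree $p^\delta$, so there are at most $p^{m-\delta}$ components. As $|\Gamma|=p^n$, the subspace
\[T=\{t\in F:(P_1(t),P_2(t))\in\Gamma\}\]
has index at most $p^{m-\delta}$ in $F$. For $(x^*,y^*)\in\Gamma$, put
\[r(t)=\frac{y^*+P_2(t)}{x^*+P_1(t)}.\]
If $t\in T$ and the denominator is nonzero, then $r(t)$ is a value of $L(x)/x$.

We choose $(x^*,y^*)$ so that $zr(t)+at$ has a pole of order prime to $p$ for all $z\in F^*$ and $a\in F$. If $\delta=0$, then the identity component is a line. Since $L$ is not scalar, we can take $(x^*,y^*)$ off this line, and $r$ has a simple finite pole. If $\delta>0$, take $x^*=y^*=0$. Then one of the following holds:
\begin{itemize}
\item $P_1$ is inseparable, and $r$ has a pole of order $p^k-1$ at $0$ for some $k\ge1$;
\item $P_1$ is separable of degree greater than $1$, and $r$ has a simple pole at each nonzero root of $P_1$;
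\item $P_1$ has degree $1$, and $r$ is a polynomial of degree $p^\delta-1\ge2$.
\end{itemize}
Each of these gives the required pole.

The number of $t\in T$ with $x^*+P_1(t)\ne0$ and $r(t)\in W$ is a positive multiple of
\[\sum_{z\in W^\perp}\ \sum_{a\in T^\perp}\ \sum_{\substack{t\in F\\x^*+P_1(t)\ne0}}\zeta^{\Tr(zr(t)+at)}.\]
The term with $z=a=0$ is at least $p^n-p^\delta$. Every other term has absolute value at most $2p^\delta p^{n/2}+1+p^\delta\le3p^{\delta+n/2}$. This follows from \eqref{weil} with $D\le p^\delta+1$ if $z\ne0$, and from orthogonality if $z=0$. There are at most $p^{j+m-\delta}$ pairs $(z,a)$, so the total exceeds
\[p^n-3p^{17j+n/2}.\]
This is nonnegative, because $17j+1\le18j\le n/2$.
\end{proof}

\section{Non-existence Results for Switching}\label{nonexistence}

For a linearized polynomial $\ell$, let $\ell^*$ be its adjoint, so that $\Tr(c\,\ell(y))=\Tr(\ell^*(c)y)$. We begin with presemifields, which need not be commutative.

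\begin{corollary}\label{semifield}
Let $p$ be odd, let $Z$ be a subspace of $F$ of dimension $j$ with $1\le j\le n/36$, and let $\ell$ be linearized. Suppose that $B:F\times F\to F$ is bi-additive, has no zero divisors, and satisfies $B(x,y)-\ell(xy)\in Z$ for all $x,y$. Then $B(x,y)=\ell_0(xy)$ for a linearized permutation polynomial $\ell_0$.
\end{corollary}
\begin{proof}
Write $\Tr(cB(x,y))=\Tr(L_c(x)y)$. The additive map $L_c$ is bijective for $c\ne0$, since $B(x,\cdot)$ is onto for $x\ne0$. If $c\in Z^\perp$, then $L_c(x)=\ell^*(c)x$. Hence $\ell^*$ is injective on $Z^\perp$, and $W=\ell^*(Z^\perp)$ has codimension $j$. If $c\notin Z^\perp$ and $c'\in Z^\perp$, then
\[L_c(x)-\ell^*(c')x=L_{c-c'}(x)\ne0\]
for all $x\ne0$. Thus $L_c(x)/x$ avoids $W$, and $L_c$ is scalar by Theorem \ref{directions}. As every $L_c$ is scalar, $B(x,y)=B(xy,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
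Let $f$ be planar, so that $\Tr(cf(x))$ is bent for every $c\ne0$. For $c\in Z^\perp$ this function is $\Tr(\ell^*(c)x^2)$. Hence $W=\ell^*(Z^\perp)$ has codimension $j$. For $c\notin Z^\perp$, the function $\Tr(cf(x))+\Tr(wx^2)$ is bent for every $w\in W$. By Proposition \ref{degree}, the algebraic degree of $f$ is at most $2$ if $p\ge7$, and at most $3$ if $p=5$. This proves the first statement.

For the second, we may now assume that $p$ is any odd prime, that $f$ has algebraic degree at most $3$, and that $j\le n/36$. Put
\[B_x(a,b)=f(x+a+b)-f(x+a-b)-f(x-a+b)+f(x-a-b).\]
This expression is odd in $a$, odd in $b$ and of total degree at most $3$, so it is bi-additive in $(a,b)$. It is the difference of the values of $y\mapsto f(y+2a)-f(y)$ at $x-a+b$ and at $x-a-b$, so it is nonzero when $ab\ne0$. Also $B_x(a,b)-8\ell(ab)\in Z$. By Corollary \ref{semifield}, we have $B_x(a,b)=\lambda_x(ab)$ for an additive permutation $\lambda_x$.

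The function $T(x,a,b)=B_x(a,b)-B_0(a,b)$ is four times the third difference of $f$. It is thus symmetric and tri-additive, and
\[T(x,a,b)=T(x,ab,1)=T(1,x,ab)=T(1,xab,1).\]
With $\tau(y)=T(1,y,1)$, this reads $\lambda_x(y)=\lambda_0(y)+\tau(xy)$. If $\tau\ne0$, take $y\ne0$ with $\lambda_0(y)\in\tau(F)$. Then $\lambda_x(y)=0$ for a suitable $x$, a contradiction. Hence $T=0$ and $f$ is quadratic. Its homogeneous part of degree $2$ is $B_0(x,x)/8=\lambda_0(x^2)/8$, as required. Conversely, every function of the stated form is planar.
\end{proof}

Taking $Z$ to be a subfield gives the following result. For large extension degree, it removes the restrictions on $a$ and on the parity of the degree in \cite{ChenM}. For odd $q$, it also removes the restriction to prime $q$ in \cite{HOZ}, with a bound that does not depend on the characteristic.

\begin{corollary}
Let $q$ be a power of the odd prime $p$, and let $k\ge36$.
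\begin{enumerate}
\item If $p\ge5$, then every planar function $\ell(x^2)+g(x)$ on $\mathbb F_{q^k}$, with $\ell$ linearized and $g:\mathbb F_{q^k}\to\mathbb F_q$ arbitrary, is extended affine equivalent to $x^2$.
\item No function $\Tr_{q^k/q}(ax^{q+1})+\ell(x^2)$ with $a\ne0$ and $\ell$ linearized is planar on $\mathbb F_{q^k}$.
\item If $L$ is additive and $\Tr_{q^k/q}(L(x)/x)\ne0$ for all $x\in\mathbb F_{q^k}^*$, then $L(x)=cx$ for some $c$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first two statements follow from Theorem \ref{main} with $Z=\mathbb F_q$. The function in the second is quadratic and contains the monomial $x^{q+1}$, which does not occur in $\ell_0(x^2)+\ell_1(x)+c$. The third is Theorem \ref{directions} for the kernel of $\Tr_{q^k/q}$.
\end{proof}

Theorem \ref{directions} also shows that a vanishing proportion of the Desarguesian spread determines the rest.

\begin{corollary}
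Let $p$ be odd and let $W$ be a proper $\mathbb F_p$-subspace of $F$ with $|W|\ge|F|^{35/36}$. The only spread of the $\mathbb F_p$-space $F^2$ that contains $x=0$ and all the lines $y=wx$ with $w\in W$ is the Desarguesian spread of all $F$-lines through the origin.
\end{corollary}
\begin{proof}
Any further member is the graph of an additive map $L$ with $L(x)/x\notin W$ for all $x\ne0$. Such a map is scalar.
\end{proof}

\begin{example}\label{dickson}
Let $p^n=q^4$, and let $\nu$ be a non-square in $\mathbb F_{q^2}$. In the basis $1,\sqrt\nu$ of $F$ over $\mathbb F_{q^2}$, the square function is $(x^2+\nu y^2,2xy)$. Dickson's planar function $(x^2+\nu y^{2q},2xy)$ defines a non-Desarguesian plane, so it is not equivalent to the square function. The difference of the two functions is $(\nu(y^{2q}-y^2),0)$, and its values lie in a subspace with $q$ elements. Thus the second part of Theorem \ref{main} is false for $j=n/4$, in every odd characteristic.
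\end{example}

We close with the questions that remain. The best constant in the second part of Theorem \ref{main} lies between $1/36$ and $1/4$, and we have not determined it. For $p=3$ we have not excluded functions $g$ of algebraic degree greater than $3$. Both proofs use the fact that the components of $x^2$ are simultaneously diagonal over $K$, so they do not apply as they stand to other commutative semifields. In particular, our results do not settle the full Dembowski--Ostrom conjecture. Nor do they decide whether the number of commutative semifields of odd order is polynomially bounded (\cite[Problem 5.1]{KSZ}).

\begin{thebibliography}{99}

\bibitem{ALM} N. Alon, N. Linial and R. Meshulam. Additive bases of vector spaces over prime fields. \emph{J. Combin. Theory Ser. A} 57 (1991), 203--210.

\bibitem{AB} L. L. Avramov and R.-O. Buchweitz. Support varieties and cohomology over complete intersections. \emph{Invent. Math.} 142 (2000), 285--318.

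\bibitem{BB} C. Beierle and T. Beyne. A degree bound for planar functions. \emph{Combinatorial Theory} 5(3) (2025); arXiv:2407.04570.

\bibitem{BCL} L. Budaghyan, C. Carlet and G. Leander. Constructing new APN functions from known ones. \emph{Finite Fields Appl.} 15 (2009), 150--159.

\bibitem{ChenM} R. Chen and S. Mesnager. Characterizations of a class of planar functions over finite fields. arXiv preprint, 2023.

\bibitem{CM} R. S. Coulter and R. W. Matthews. Planar functions and planes of Lenz--Barlotti class II. \emph{Des. Codes Cryptogr.} 10 (1997), 167--184.

\bibitem{DO} P. Dembowski and T. G. Ostrom. Planes of order $n$ with collineation groups of order $n^2$. \emph{Math. Z.} 103 (1968), 239--258.

\bibitem{Dickson} L. E. Dickson. On commutative linear algebras in which division is always uniquely possible. \emph{Trans. Amer. Math. Soc.} 7 (1906), 514--522.

\bibitem{EP} Y. Edel and A. Pott. A new almost perfect nonlinear function which is not quadratic. \emph{Adv. Math. Commun.} 3 (2009), 59--81.

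\bibitem{Eisenbud} D. Eisenbud. Homological algebra on a complete intersection, with an application to group representations. \emph{Trans. Amer. Math. Soc.} 260 (1980), 35--64.

\bibitem{Gluck} D. Gluck. A note on permutation polynomials and finite geometries. \emph{Discrete Math.} 80 (1990), 97--100.

\bibitem{GK1} F. G\"olo\u{g}lu and L. K\"olsch. An exponential bound on the number of non-isotopic commutative semifields. \emph{Trans. Amer. Math. Soc.} 376 (2023); arXiv:2109.04923.

\bibitem{GK2} F. G\"olo\u{g}lu and L. K\"olsch. Commutative semifields from bijections of the Desarguesian plane. arXiv:2605.14009, 2026.

\bibitem{Hiramine} Y. Hiramine. A conjecture on affine planes of prime order. \emph{J. Combin. Theory Ser. A} 52 (1989), 44--50.

\bibitem{HOZ} X.-D. Hou, F. \"Ozbudak and Y. Zhou. Switchings of semifield multiplications. \emph{Des. Codes Cryptogr.} 80 (2016), 217--239.

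\bibitem{KSZ} L. K\"olsch, P. Santonastaso and Y. Zhou. Superpolynomially many nonisotopic semifields of odd characteristic. arXiv:2612.31060, 2026.

\bibitem{MM} C. J. Moreno and O. Moreno. Exponential sums and Goppa codes: I. \emph{Proc. Amer. Math. Soc.} 111 (1991), 523--531.

\bibitem{Pott} A. Pott. Almost perfect and planar functions. \emph{Des. Codes Cryptogr.} 78 (2016), 141--195.

\bibitem{PZ} A. Pott and Y. Zhou. Switching construction of planar functions on finite fields. In \emph{Arithmetic of Finite Fields}, Lecture Notes in Comput. Sci. 6087, Springer, 2010, 135--150.

\bibitem{RS} L. R\'onyai and T. Sz\H{o}nyi. Planar functions over finite fields. \emph{Combinatorica} 9 (1989), 315--320.

\bibitem{Yu} Y. Yu. Note on the additive basis conjecture. Preprint.

\bibitem{Zieve} M. E. Zieve. Planar functions and perfect nonlinear monomials over finite fields. \emph{Des. Codes Cryptogr.} 75 (2015), 71--80.

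\end{thebibliography}

\end{document}
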